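\documentclass[aps,prb,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact location of the quasiparticle band maxima in two dimensional quantum antiferromagnets with a staggered field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-hole band of the $t-t'-t''-J$ model is analyzed without approximation, for isotropic exchange and a staggered field $h>0$ which may be arbitrarily weak compared with $J$. The band maxima are proved to lie exactly at $(\pi,0)$ and $(0,\pi)$ for the electron doped signs $t'>0\ge t''$, and exactly at $(\pm\pi/2,\pm\pi/2)$ for $t''>0$ and small $|t'|$. The dominant hoppings may have any strength, while $t$ and the three-site term must stay below a threshold which depends on $h$ but not on the lattice size. The maxima are strict, and the quasiparticle there has a finite mass and a nonzero weight in the thermodynamic limit. For weak hopping the boundaries between the possible locations are found for all signs of $t'$ and $t''$. The cuprate value of $t$ in zero field is not reached.
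\end{abstract}

\maketitle

The momentum at which the first carrier enters a Mott insulator is one of the clearest differences between the two families of cuprates. Photoemission finds the top of the band of ${\rm Sr_2CuO_2Cl_2}$ at $(\pi/2,\pi/2)$ \cite{Wells}, whereas doped electrons first appear near $(\pi,0)$ \cite{Armitage}. In a one-band description the two families differ in the signs of the longer range hoppings \cite{Tohyama}. Xiang and Wheatley \cite{XW} obtained both locations in the $t-t'-t''-J$ model, from clusters of up to 20 sites and from the self-consistent Born approximation. With the three-site hopping term they also fitted the measured dispersion.

Later calculations support this picture. They include diagonalization on 32 sites \cite{Leung}, quantum Monte Carlo simulation of the $t-J$ model on up to $24\times24$ sites \cite{Brunner}, and a recent variational study of the change from nodal to antinodal states as $t'$ grows \cite{Han}. All of them rest on finite lattices or on an ansatz. Even the survival of the quasiparticle weight on the infinite lattice has been disputed \cite{Sheng}. Rigorous perturbative constructions of quasiparticles \cite{Yarotsky} start from a product state, which here means that the spin-flip exchange has to be small. A tool free of this restriction has recently appeared. Rayudu and Takahashi \cite{RT} and Bravyi {\it et al.} \cite{BGLW} deduced from the Lee-Yang theorem that a staggered field opens a gap in every bipartite Heisenberg antiferromagnet. Their results cover a static vacancy but not a moving hole, whose kinetic energy can be much larger than that gap.

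In this paper we extend the Lee-Yang method to a moving hole and prove where the band maxima lie, with bounds that are uniform in the lattice size. No expansion is made in the exchange or in the dominant same-sublattice hopping. To our knowledge this is the first proof of the nodal and antinodal locations for Heisenberg exchange at arbitrary $J/h$. It requires a nonzero field and a small nearest neighbor hopping.

Let us take a periodic lattice of $N=L^2$ sites, with $L\ge6$ even, and exclude double occupancy. The Hamiltonian is
\begin{align}
H={}&-\sum_{i\delta\sigma}t_\delta c^\dagger_{i\sigma}c_{i+\delta\,\sigma}
+J\sum_{\langle ij\rangle}\Big({\bf S}_i\cdot{\bf S}_j-\frac{n_in_j}{4}\Big)\nonumber\\
&+J_3W-h\sum_i(-1)^iS_i^z ,
\label{model}
\end{align}
with $J,h>0$. Here $\delta$ runs over the twelve first, second and third neighbor vectors, for which $t_\delta=t,t',t''$. The three-site term is
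\[
W=\sum_{i,\,j\ne l,\,\sigma}\big(c^\dagger_{i\bar\sigma}c_{i\sigma}c^\dagger_{j\sigma}c_{l\bar\sigma}-n_{i\bar\sigma}c^\dagger_{j\sigma}c_{l\sigma}\big),
\]
where $j$ and $l$ are nearest neighbors of $i$. The models of Ref.~\cite{XW} have $h=0$ and $J_3=0$ or $J/4$. The field may be thought of as the mean field of adjacent ordered planes.

We apply the Pauli matrix $\sigma^y$ to the electron spinors on the odd sublattice. Then $H$ is invariant under all translations, and the N\'eel state becomes the state $|0\rangle$ with all spins up. Write $s_i=0$ for up, $s_i=1$ for down, and $\hat s=\sum_is_i$. The exchange on an occupied bond is $-JP_{ij}$, where $P_{ij}$ projects on $(|00\rangle+|11\rangle)/\sqrt2$. We obtain a one-hole basis by annihilating one electron in the filled spin configurations. In this basis the hole hops with amplitude $+t_\delta$ and there is no other fermion sign.

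Placing the origin at the hole, as in Ref.~\cite{XW}, gives at momentum $k$ an operator on $N-1$ spins,
\begin{align}
H(k)&=H_0+\sum_\delta t_\delta e^{ik\cdot\delta}U_\delta+J_3W(k),\label{Hk}\\
H_0&=-J\sum_{\langle ij\rangle\not\ni{\bf 0}}P_{ij}+h\hat s+{\rm const}.\nonumber
\end{align}
The constant makes the lowest eigenvalue of $H_0$ zero. The unitary $U_\delta=U_{-\delta}^\dagger$ carries the spin at $\delta$ to the origin and then recenters the lattice at $\delta$. For $|\delta|>1$ it is a permutation of the spins. For $|\delta|=1$ it also applies $\sigma^y$ to the carried spin. $W(k)$ is a trigonometric polynomial of fixed degree, whose coefficients have norms bounded independently of $L$. We let $k$ vary continuously, which amounts to allowing twisted boundary conditions.

Let $\omega(k)$ be the lowest eigenvalue of $H(k)$ and $\psi_k$ a normalized eigenvector. The quasiparticle energy $E(k)=E_N-E_{N-1}(k)$ equals a constant minus $\omega(k)$. It has the symmetry of the square. Only nearest neighbor hops change the parity of $\hat s$, so that
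\begin{equation}
H(k+Q)=(-1)^{\hat s}H(k)(-1)^{\hat s},\qquad Q=(\pi,\pi).
\label{fold}
\end{equation}
Our $k$ agrees modulo $Q$ with the momentum of the unrotated model. Let $\chi$ be the component with $s_{\bf 0}=0$ of the undoped ground state. Then $Z(k)=|\langle\chi,\psi_k\rangle|^2$ is the quasiparticle weight for removing an electron polarized along the local field.

We consider three families of couplings $(t_0',t_0'')$, each with a set $K$ of momenta:
\[
\begin{array}{lll}
{\rm (a)}& t_0'>0,\ t_0''\le0, & K=\{(\pi,0),(0,\pi)\};\\
{\rm (b)}& t_0'=0,\ t_0''>0, & K=\{(\pm\pi/2,\pm\pi/2)\};\\
{\rm (c)}& t_0'<0,\ t_0''\le0, & K=\{(0,0),(\pi,\pi)\}.
\end{array}
\]
Let $d(k)$ be the distance from $k$ to $K$ modulo $2\pi$.

{\it Theorem 1.} Fix any $J,h>0$ and any $(t'_0,t''_0)$ in one of these families. There are $\eta,c>0$, independent of $L$, such that if
\[
|t|+|J_3|+|t'-t_0'|+|t''-t_0''|\le\eta ,
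\]
then for every $k_0\in K$ and all $k$,
\begin{equation}
c\,d(k)^2\le E(k_0)-E(k)\le d(k)^2/c .
\label{main}
\end{equation}
Moreover, for $d(k)\le\eta$ the level $\omega(k)$ is simple and analytic, it is separated by at least $c$ from the rest of the spectrum of $H(k)$, and $Z(k)\ge c$.

We begin the proof with $t=J_3=0$, $t'=t'_0$ and $t''=t''_0$. In each family $t_\delta e^{ik_0\cdot\delta}=-\tau_\delta$, where $\tau_\delta=|t_\delta|$. Put $\tau=\sum_\delta\tau_\delta$, $V=\sum_\delta\tau_\delta U_\delta$, $H_*=H(k_0)=H_0-V$ and $\omega_0=\omega(k_0)\ge-\tau$. A history $\gamma$ of duration $T$ consists of hops $\delta_1,\dots,\delta_n$ at times $0\le r_1\le\dots\le r_n\le T$. To it belong the displacement $X_\gamma=\sum_j\delta_j$ and the operator
\[
M_\gamma=e^{-(T-r_n)H_0}U_{\delta_n}\cdots U_{\delta_1}e^{-r_1H_0},
\]
which has nonnegative entries. The Dyson series reads
\begin{equation}
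e^{-T[H(k_0+p)-\omega_0]}=\int D\gamma\;e^{ip\cdot X_\gamma}M_\gamma ,
\label{dyson}
\end{equation}
where the positive measure $D\gamma=e^{T\omega_0}\prod_j\tau_{\delta_j}dr_j$ includes the sums over $n$ and the $\delta_j$. We write $G_T$ for this operator at $p=0$.

Equation (\ref{dyson}) gives $\omega(k)\ge\omega_0$ at once. This much is Marshall's sign rule \cite{Marshall} combined with the path representation familiar from polaron theory \cite{Spohn}. It does not exclude a band that becomes flat as $L\to\infty$, and the positivity is lost for any $t\ne0$. We therefore need a gap and a curvature that are uniform in $L$. Both will come from showing that $M_\gamma$ is nearly of rank one, with leading vectors that overlap the static vacancy state.

The basic estimate concerns circuits. By a circuit we mean any product of bond gates $1+bP_{ij}$ with $b\ge0$, swaps of two spins, and field layers $x^{\hat s}$ with a fixed $0<x<1$. Take three circuits $C_1,C_2,C_3$, where $C_2$ contains $m$ field layers. For operators $A$ and $B$ acting on two given sets of spins define
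\[
R(A,B)=\langle0|C_3BC_2AC_1|0\rangle .
\]
Let $R_0$ be its value when $A$ and $B$ project their spins on the all-zero state. Then $R_0\ge1$, since all gates have nonnegative entries and an all-zero entry of at least one. With $\|A\|_1$ the sum of the moduli of the entries of $A$, we claim that
\begin{equation}
|R(A,B)|\le R_0\|A\|_1\|B\|_1
\label{entry}
\end{equation}
and
\begin{multline}
|R(A,B)R(A',B')-R(A,B')R(A',B)|\\
\le2x^mR_0^2\,\|A\|_1\|A'\|_1\|B\|_1\|B'\|_1 .
\label{minor}
\end{multline}
The proof uses the contraction method of Asano \cite{Asano,SF}. The idea of turning a zero of high order into exponential decay goes back to Penrose and Lebowitz \cite{PL} and was applied to Trotter layers in Ref.~\cite{RT}. Normalizing by $R_0$ is what frees the prefactor from the lattice size here.

Call an array with binary indices a Lee-Yang array if its generating polynomial, with one variable for each index, has no zero when all variables lie in the open unit disk. No entry of such an array exceeds the all-zero entry in modulus. To see this, set the variables belonging to a nonzero entry equal to $z$ and the others to zero, and consider the product of the roots in $z$. In particular, if $a_0+a_1z+a_2w+a_3zw$ has no zero for $|z|,|w|<1$, then $a_0+\rho a_3\neq0$ for $|\rho|<1$. Thus contracting two indices with weight $\rho^s$ preserves the Lee-Yang property.

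All our gates have this property. The single-spin gate $y^{s_i}$ with complex $|y|\le1$, which includes the identity, has the polynomial $1+yzw$. A swap has $(1+z_1w_2)(1+z_2w_1)$, and the vector $|0\rangle$ has the polynomial 1. A bond gate has
\begin{multline*}
(1+z_1w_1)(1+z_2w_2)+\tfrac b2(1+z_1z_2)(1+w_1w_2)\\
=(1+z_1z_2)(1+z_2w_2)\big[\phi(z_1)+\tfrac b2\phi(w_2)\big],
\end{multline*}
where $\phi(z)=(1+zw_1)/(1+zz_2)$. The map $\phi$ has no zero or pole in the closed unit disk, so it sends that disk to a disk or point not containing the origin. By convexity the square bracket cannot vanish.

By linearity it suffices to prove (\ref{entry}) and (\ref{minor}) for matrix units. Replace $x$ by a complex $y$, $|y|\le1$, in the field layers of $C_2$. Contract all internal indices with weight $\rho^s$, leaving open those of $A$ and $B$, and let $\rho\uparrow1$. The bound on the entries gives $|R(A,B;y)|\le|R_0(y)|$, which at $y=x$ is (\ref{entry}).

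Now divide the determinant in (\ref{minor}) by $R_0(y)^2$. The quotient is rational in $y$ and bounded by 2 on the unit disk, so it has no pole there. The determinant is a matrix element of the second exterior power of $C_2$. The second exterior power of $y^{\hat s}$ is divisible by $y$, because of two distinct configurations at least one has $\hat s\ge1$. Hence the determinant is divisible by $y^m$, while $R_0(0)\ge1$. The Schwarz lemma bounds the quotient by $2|y|^m$, and (\ref{minor}) follows.

Let us apply these inequalities to the two largest singular values $\lambda_1\ge\lambda_2$ of $M=M_\gamma$. Up to a positive factor, $M$ is the limit as $\epsilon\to0$ of Trotter circuits with $b=\epsilon J$ and $x=e^{-\epsilon h}$, the hopping times being rounded to multiples of $\epsilon$. The same holds for $(M^\dagger M)^n$, which belongs to a history of duration $2nT$. Take its circuit as $C_2$, with $C_1=C_3=1$ and with $A,B$ matrix units on all spins. By (\ref{minor}), every $2\times2$ minor of $(M^\dagger M)^n$ is at most $2e^{-2nhT}\lambda_1^{4n}$ in modulus. The matrix of these minors has norm $(\lambda_1\lambda_2)^{2n}$. Letting $n\to\infty$ at fixed $L$ gives $\lambda_2\le e^{-hT}\lambda_1$, that is,
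\begin{equation}
\big\|M_\gamma-\lambda_1|u\rangle\langle v|\big\|\le\lambda_1e^{-hT},
\label{rankone}
\end{equation}
where $u$ and $v$ are the leading unit singular vectors.

By (\ref{entry}) the all-zero entry of $(M^\dagger M)^n$ is its largest, so $\langle0|v\rangle\ne0$. We may therefore take $v$ and $u$ to be the limits of the normalized nonnegative vectors $(M^\dagger M)^n|0\rangle$ and $(MM^\dagger)^n|0\rangle$. For a history without hops, this says that $H_0$ has a unique ground state $\Omega\ge0$ and a gap of at least $h$. The same is true of the undoped model. These two special cases are instances of the theorem of Ref.~\cite{BGLW}.

We next bound the overlaps. Let $\xi_\gamma$ and $\xi_0$ be the vectors $M_\gamma|0\rangle$ and $e^{-TH_0}|0\rangle$, normalized. With $F=\sum_je^{-h(T-r_j)}$ we claim that
\begin{equation}
\langle\xi_0,\xi_\gamma\rangle\ge a(F)\equiv\exp\big[-400(F+4J/h)^2\big].
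\label{overlap}
\end{equation}
To prove it, return to the laboratory frame, with the hole ending at the origin. Put on the empty site an auxiliary spin in the state 0, with no bonds attached. A hop is then a single swap. The Trotter circuits of the moving and the static hole differ in one slot for each hop, and in at most eight bond slots per time step. In each such slot one circuit has a gate and the other has the identity.

Change these slots one at a time. Let $\Gamma_{\mu\nu}$ be the scalar product of the outputs after $\mu$ and after $\nu$ changes. Then, by telescoping,
\begin{equation}
-2\ln\langle\xi_0,\xi_\gamma\rangle=\lim_{\epsilon\to0}\sum_{\mu,\nu\ge1}\ln\frac{\Gamma_{\mu\nu}\Gamma_{\mu-1,\nu-1}}{\Gamma_{\mu,\nu-1}\Gamma_{\mu-1,\nu}} .
\label{tele}
\end{equation}
A circuit followed by the transpose of another is again a circuit. The four factors in a term of (\ref{tele}) are therefore the four amplitudes in (\ref{minor}), with $A,A'$ the two versions of slot $\mu$ and $B,B'$ those of slot $\nu$. Each amplitude is at least $R_0$, because each of these gates dominates the all-zero projector entry by entry.

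The determinant does not change if $A$ and $B$ are replaced by $A-A'$ and $B-B'$. For small $\epsilon$ we have $\|A'\|_1,\|B'\|_1\le5$, while $d_\mu=\|A-A'\|_1$ is 4 for a swap and $2\epsilon J$ for a bond. Using $\ln z\le z-1$, the sum in (\ref{tele}) is at most $50(\sum_\mu d_\mu x^{m_\mu})^2$, where $m_\mu$ counts the field layers after slot $\mu$. As $\epsilon\to0$ the inner sum is at most $4F+16J/h$. This proves (\ref{overlap}).

We shall use three consequences. Take a single hop at the very end and let $T\to\infty$. Next, repeat the argument for the undoped and static circuits, which differ in four bond slots per step. These two choices give
\begin{equation}
Y_\delta\equiv\langle\Omega,U_\delta\Omega\rangle\ge a(1),\qquad\langle\Omega,\chi\rangle\ge a(0),
\label{static}
\end{equation}
for $|\delta|>1$. Finally put $F_\gamma=\sum_j(e^{-hr_j}+e^{-h(T-r_j)})$. The hops of $(M^\dagger M)^n$ occur at times $r_j+2lT$ and $2T-r_j+2lT$ before its end, with $l\ge0$. Its value of $F$ is thus at most $F_\gamma/(1-e^{-2hT})$, and the same bound holds for $(MM^\dagger)^n$. For $hT\ge1$, letting $n\to\infty$ gives
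\begin{equation}
\langle\Omega,u\rangle\ge a(2F_\gamma),\qquad\langle\Omega,v\rangle\ge a(2F_\gamma).
\label{uv}
\end{equation}

We can now sum over histories. For a unit vector $f$ write $\Delta(f)=\langle f,H_*f\rangle-\omega_0$. The spectral theorem gives
\begin{equation}
\|(1-G_T)f\|^2\le\langle f,(1-G_T)f\rangle\le T\Delta(f).
\label{slow}
\end{equation}
We show that there are $\Delta_1,c_1>0$, depending only on $J$, $h$ and $\tau$, such that
\begin{equation}
f\ge0,\ \ \Delta(f)\le\Delta_1\ \ \Longrightarrow\ \ \langle f,\Omega\rangle\ge c_1 .
\label{key}
\end{equation}
Set $a=a(16\tau/h)$, fix $T$ by $\kappa\equiv e^{-hT}=a^3/16$, and take $\Delta_1=a^2/(64T)$. By (\ref{slow}), $\langle f,G_Tf\rangle\ge3/4$. The operator
\[
\int D\gamma\,F_\gamma M_\gamma=\int_0^T\!dr\,\big(e^{-hr}+e^{-h(T-r)}\big)G_{T-r}VG_r
\]
has norm at most $2\tau/h$. Since $\langle f,M_\gamma f\rangle\ge0$, the histories with $F_\gamma>8\tau/h$ contribute at most $1/4$ to $\langle f,G_Tf\rangle$. The remaining ones contribute at least $1/2$, and for them (\ref{rankone}) and (\ref{uv}) give
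\begin{align*}
\langle f,M_\gamma f\rangle&\le\lambda_1(\langle f,u\rangle+\kappa),\\
\langle f,M_\gamma\Omega\rangle&\ge\lambda_1(a\langle f,u\rangle-\kappa),\\
\langle\Omega,M_\gamma\Omega\rangle&\ge\lambda_1a^2/2 .
\end{align*}
It follows that
\[
a\langle f,M_\gamma f\rangle\le\langle f,M_\gamma\Omega\rangle+4\kappa a^{-2}\langle\Omega,M_\gamma\Omega\rangle .
\]
Integrate over these histories, and extend the integral on the right to all histories, which can only increase it. This yields $a/2\le\langle f,G_T\Omega\rangle+a/4$. By (\ref{slow}), $\|(1-G_T)f\|\le a/8$. Hence (\ref{key}) holds with $c_1=a/8$.

The gap and the weight at $k_0$ follow from (\ref{key}). Keeping only the history without hops in (\ref{dyson}) shows that nonnegative vectors of norm at most one obey
\begin{equation}
\langle f,G_\beta f'\rangle\ge e^{-\beta\tau}\big(\langle f,\Omega\rangle\langle\Omega,f'\rangle-e^{-h\beta}\big).
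\label{connect}
\end{equation}
The off-diagonal entries of $H_*$ are nonpositive, so it has a ground state $\psi\ge0$. Let $\omega_0+\Delta$ be its second eigenvalue, counted with multiplicity, and let $\psi'\perp\psi$ be a real unit eigenvector. If $\psi'$ takes both signs, let $f$ and $f'$ be its normalized positive and negative parts. These parts satisfy $\langle\psi'_\pm,H_*\psi'_\pm\rangle\le(\omega_0+\Delta)\|\psi'_\pm\|^2$, because $\langle\psi'_+,H_*\psi'_-\rangle\le0$. Otherwise take $f=\psi$ and $f'=|\psi'|$.

In both cases $\langle f,f'\rangle=0$ and $\Delta(f),\Delta(f')\le\Delta$, so (\ref{slow}) gives $\langle f,G_\beta f'\rangle\le\sqrt{\beta\Delta}$. If $\Delta\le\Delta_1$ we may compare this with (\ref{key}) and (\ref{connect}) at $e^{-h\beta}=c_1^2/2$. We find
\begin{equation}
\Delta\ge\Delta_2\equiv\min\big\{\Delta_1,\ c_1^4e^{-2\beta\tau}/(4\beta)\big\}.
\label{gap}
\end{equation}
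For the weight, use (\ref{connect}) with $f=\chi$, $f'=\psi=G_\beta\psi$ and $e^{-h\beta}=a(0)c_1/2$. This gives
\begin{equation}
\sqrt{Z(k_0)}\ge\big[a(0)c_1/2\big]^{1+\tau/h}.
\label{weight}
\end{equation}

Let us turn to the dispersion $\Delta_p=\omega(k_0+p)-\omega_0$. Write a ground state of $H(k_0+p)$ as $\varphi=fe^{i\theta}$, with $f\ge0$ and a phase $\theta$ that depends on the spin configuration. Then $\Delta_p$ equals $\Delta(f)$ plus a sum of terms $1-\cos\vartheta$ with nonnegative coefficients. Each $\vartheta$ is a difference of two values of $\theta$, plus $p\cdot\delta$ if the term comes from $U_\delta$. In particular $0\le\Delta(f)\le\Delta_p$. For an integer $m\ge1$, use $fe^{im\theta}$ as a trial state at $k_0+mp$. Since $1-\cos m\vartheta\le m^2(1-\cos\vartheta)$,
\begin{equation}
\Delta_{mp}\le m^2\Delta_p .
\label{scale}
\end{equation}
It is therefore enough to bound $\Delta_p$ from below for $p$ of order one.

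Let $\delta$ be one of $(1,\pm1)$ in cases (a) and (c), or one of $(2,0)$, $(0,2)$ in case (b), so that $\tau_\delta>0$. Suppose that $\cos(p\cdot\delta)\le0$ and $\Delta_p\le\Delta_1$. From (\ref{dyson}),
\begin{align*}
\beta\Delta_p&\ge\langle f,G_\beta f\rangle-e^{-\beta\Delta_p}\\
&=\int D\gamma\,\Big[\langle f,M_\gamma f\rangle-{\rm Re}\,\big(e^{ip\cdot X_\gamma}\langle\varphi,M_\gamma\varphi\rangle\big)\Big].
\end{align*}
The integrand is nonnegative. We keep only the histories with the single hop $\delta$ at a time between $\beta/3$ and $2\beta/3$. Their total measure is at least $\beta\tau_\delta e^{-\beta\tau}/3$. For them $M_\gamma$ is within $2e^{-h\beta/3}$ of $Y_\delta|\Omega\rangle\langle\Omega|$ in norm. By (\ref{static}) and (\ref{key}) the integrand is then at least $a(1)c_1^2-4e^{-h\beta/3}$. Choosing $e^{-h\beta/3}=a(1)c_1^2/8$, we conclude that $\cos(p\cdot\delta)\le0$ implies
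\[
\Delta_p\ge\Delta_3\equiv\min\big\{\Delta_1,\ \tau_\delta e^{-\beta\tau}a(1)c_1^2/6\big\}.
\]

For general $p$, let $\alpha_\delta\in[0,\pi]$ be the distance from $p\cdot\delta$ to $2\pi\mathbb Z$. If $\alpha_\delta>0$, the integer $m=\lceil\pi/(2\alpha_\delta)\rceil$ satisfies $\pi/2\le m\alpha_\delta\le\pi$. Then (\ref{scale}) gives $\Delta_p\ge\Delta_3\alpha_\delta^2/\pi^2$. The two choices of $\delta$ are orthogonal and have equal length $|\delta|\ge\sqrt2$, and both $\alpha_\delta$ vanish exactly when $k=k_0+p$ lies in $K$. Thus $d(k)\le\max_\delta\alpha_\delta$, and
\begin{equation}
\omega(k)-\omega_0\ge\Delta_3\,d(k)^2/\pi^2 .
\label{curv}
\end{equation}

Now let us restore the nearest neighbor and three-site hoppings. Put $q=(t,J_3,t'-t'_0,t''-t''_0)$. For small complex $p$ and $q$, $H(k_0+p)$ differs from $H_*$ by at most $C(|p|+|q|)$ in norm, with $C$ independent of $L$. By (\ref{gap}), the resolvent expansion on the circle of radius $\Delta_2/2$ about $\omega_0$ converges in a ball of $(p,q)$ whose radius is independent of $L$ \cite{Kato}. In this ball the level stays simple and isolated, and it and its projector are analytic and bounded. Cauchy's estimates bound their derivatives uniformly in a smaller ball.

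By (\ref{curv}) the Hessian of $\omega$ in $p$ at $p=q=0$ is at least $2\Delta_3/\pi^2$. Hence there is an $\eta_1>0$, independent of $L$, such that for real $|p|,|q|\le\eta_1$ the Hessian is at least $\Delta_3/\pi^2$, the gap is at least $\Delta_2/2$, and $\sqrt Z$ is at least half the bound (\ref{weight}).

The maximum cannot move away from $k_0$. Indeed $-k_0$ equals $k_0$ or $k_0+Q$ modulo $2\pi$, so inversion and (\ref{fold}) give $\omega(k_0+p)=\omega(k_0-p)$ for every $q$. The gradient therefore vanishes at $k_0$. The same symmetries, together with reflection in the axes, make $\omega$ constant on $K$. This proves (\ref{main}) for $d(k)\le\eta_1$. For $d(k)>\eta_1$, switching on $q$ changes $\omega(k)-\omega(k_0)$ by at most $2C|q|$. For small enough $\eta$ this is less than half the right side of (\ref{curv}). The upper bound in (\ref{main}) holds there because the hopping terms have bounded norm. Theorem 1 is proved.

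Case (a) contains every pair $t',t''$ with the electron doped signs. The hole doped signs $t'<0<t''$ occur in the neighborhoods of both (b) and (c), so at small $t$ these signs alone do not fix the position of the maxima. When all hoppings are weak we can find where the change takes place. Let $Y'$ and $Y''$ be the values of $Y_\delta$ for second and third neighbors. By (\ref{static}) they lie in $[a(1),1]$ for every $L$. Define $\tilde t'=Y't'$ and $\tilde t''=Y''t''$.

{\it Theorem 2.} For any $J,h>0$ there are $g_0,C>0$, independent of $L$, with the following property. If $|t|,|t'|,|t''|\le g\le g_0$ and $|J_3|\le g^2/h$, the level $\omega(k)$ is simple for all $k$ and lies within $Cg^2$ of
\begin{equation}
\varepsilon(k)=4\tilde t'\cos k_x\cos k_y+2\tilde t''(\cos2k_x+\cos2k_y).
\label{weak}
\end{equation}
The band maxima are exactly
\[
\begin{array}{ll}
(\pi,0),(0,\pi)&\text{if }\ \tilde t'-\max(0,2\tilde t'')>Cg^2,\\
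(\pm\pi/2,\pm\pi/2)&\text{if }\ 2\tilde t''-|\tilde t'|>Cg^2,\\
(0,0),(\pi,\pi)&\text{if }\ {-\tilde t'}-\max(0,2\tilde t'')>Cg^2 .
\end{array}
\]

To prove this, expand the resolvent about $H_0$, whose gap is at least $h$. The perturbation is $O(g)$ in norm for $|{\rm Im}\,k|\le1$. The first order term in $t$ vanishes, because $\Omega$ is even under $(-1)^{\hat s}$. The remainder $\omega-\varepsilon$ is therefore analytic and $O(g^2)$ in this strip, and its second derivatives at real $k$ are $O(g^2)$. For each of the three sets $K$, the remainder is constant on $K$ and even about each of its points. It thus differs from its value on $K$ by $O(g^2)d(k)^2$.

Write $c_x=\cos k_x$ and $c_y=\cos k_y$. For $k_0=(\pi/2,\pi/2)$,
\[
\varepsilon(k)-\varepsilon(k_0)\ge2(2\tilde t''-|\tilde t'|)(c_x^2+c_y^2).
\]
In the other two cases, with $\pm$ the sign of $\tilde t'$,
\begin{align*}
\varepsilon(k)-\varepsilon(k_0)={}&2|\tilde t'|(c_x\pm c_y)^2\\
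&+2(|\tilde t'|-2\tilde t'')(2-c_x^2-c_y^2).
\end{align*}
Each right side is at least a numerical constant times $d(k)^2$ times the left side of the corresponding condition in the theorem. For large enough $C$ it dominates the remainder, which completes the proof.

The fit of Ref.~\cite{XW} has $t'/t''=-3/2$. At weak hopping this ratio lies in the nodal region when $Y''>3Y'/4$. The operator $U_\delta H_0U_\delta^\dagger$ annihilates $U_\delta\Omega$, and it differs from $H_0$ only in the bonds of the carried spin, hence by at most $4J$ in norm. The gap of $H_0$ then gives $Y_\delta^2\ge1-(4J/h)^2$, so the condition holds for $h\ge7J$. We have not decided it for weaker fields.

In conclusion, we have proved that the one-hole band maxima of the $t-t'-t''-J$ model with Heisenberg exchange lie at $(\pi,0)$ and $(0,\pi)$ for the electron doped signs, and at $(\pm\pi/2,\pm\pi/2)$ when a positive $t''$ dominates. This holds in open sets of couplings, at every $J/h$, and uniformly in the lattice size. The quasiparticle at the maxima is isolated and has a finite mass and a nonzero weight. The allowed range of $t$ and $J_3$ is small, and our estimate of it tends to zero with $h$. The cuprate parameters, $t/J\approx2.3$ and $J_3=J/4$ in zero field, are therefore not covered, and for them the location of the maxima still rests on numerical evidence.

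\end{document}
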